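# Exact success probabilities for certified answers in ordered quantum discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** In certified answer discrimination a measurement may be inconclusive, but its answers must lie within a distance $\Delta$ of the true hypothesis. So far the optimal success probability has been studied through numerical programs and lower bounds. We determine its long-chain limit for every source of pure states with a Toeplitz Gram matrix and every set of tolerated errors. For completely monotone overlaps the limit is the square of an average of $\Delta+1$ explicit terms. This solves the quantum change point problem for all $\Delta$ and all overlaps, with a relative finite-size error $O(1/n)$ that is uniform in $\Delta$. The limiting value is reached online with a memory of dimension $2\Delta+2$. We also find the exact trade-off between delay and success for online change point detectors, and we solve state anomaly detection for every finite length.

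## I. Introduction

Non-orthogonal quantum states cannot be identified in every run of an experiment. Minimum error (ME) discrimination always answers and accepts some mistakes [1]. Unambiguous discrimination (UD) forbids mistakes and accepts inconclusive runs [2]. One can move between the two by fixing the rate of inconclusive runs [3], but this does not control how wrong an answer can be.

For hypotheses labelled by positions in a chain, Martínez Vargas and Muñoz-Tapia introduced certified answer discrimination (CAD), which forbids errors of more than $\Delta$ sites [4]. They formulated it as a semidefinite program (SDP) and proposed a lower bound built from the ME solution. Their examples were the quantum change point (QCP) and quantum state anomaly detection (QSAD) [8]. For the QCP the two extremes had been solved before: ME for long chains [5], and UD [6], including online protocols without quantum memory [7].

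Later work treats neighbouring questions. Mohan, Sikora and Upadhyay give Gram matrix SDPs for general rewards and solve change point instances numerically [9]. Chen and Ma obtain ME asymptotics for change intervals by Toeplitz methods [10]. Johnston, Lovitz, Russo and Sikora bound when a change point can always be confined to a short list of arbitrary positions [11]. Quickest detection optimizes the mean delay against false alarms, rather than the identification of the position [12]. To our knowledge, the CAD optimum of the QCP has not been found for any fixed $\Delta\ge1$.

Here we find it. For a chain of $n\to\infty$ particles with local overlap $c$, it is

$$
P_\infty^\Delta=\frac{1-c^2}{(\Delta+1)^2}\left[\sum_{j=0}^{\Delta}\Big(1-2c\cos\frac{(2j+1)\pi}{\Delta+1}+c^2\Big)^{-1/2}\right]^2. \tag{1}
$$

This follows from a limit theorem that also covers asymmetric errors and forbidden answers, two extensions left open in Ref. [4]. The theorem turns CAD into an extremal problem of Fourier analysis, to which classical tools apply.

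Section II rewrites the SDP in terms of amplitudes and shows that the general bound of Ref. [4] needs to be corrected. Section III proves matching upper and lower bounds. Section IV treats the QCP, online detectors and QSAD, and Section V concludes. Two technical steps are in the appendices.

## II. Certified schemes and their amplitudes

Let $|\Psi_1\rangle,\dots,|\Psi_n\rangle$ be equally likely pure states with Gram matrix $G_{kl}=\langle\Psi_k|\Psi_l\rangle$. They need not be linearly independent. Fix a set $\mathcal D\subset\mathbb Z$ of tolerated errors, with $0\in\mathcal D$. A *$\mathcal D$-scheme* is a set of operators $E_r\ge0$ with $\sum_{r=1}^n E_r\le\mathbb 1$ and

$$
\langle\Psi_k|E_r|\Psi_k\rangle=0\quad\text{whenever } k-r\notin\mathcal D .
$$

Its success probability is $\frac1n\sum_r\langle\Psi_r|E_r|\Psi_r\rangle$, and $P_n^{\mathcal D}$ denotes the maximum. The $\Delta$-schemes of Ref. [4] have $\mathcal D=\{-\Delta,\dots,\Delta\}$, and for these we write $P_n^\Delta$. The choice $\mathcal D=\mathbb Z$ gives ME.

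To any measurement we attach the amplitudes

$$
X_{rk}=\frac{\langle\Psi_r|E_r|\Psi_k\rangle}{\langle\Psi_r|E_r|\Psi_r\rangle^{1/2}}, \tag{2}
$$

with row $r$ set to zero if the denominator vanishes. For $|\psi_v\rangle=\sum_kv_k|\Psi_k\rangle$, the Cauchy–Schwarz inequality gives $|(Xv)_r|^2\le\langle\psi_v|E_r|\psi_v\rangle$. Summing over $r$ yields $X^\dagger X\le G$. We also have $|X_{rk}|^2\le\langle\Psi_k|E_r|\Psi_k\rangle$, with equality for $k=r$.

Conversely, if $X^\dagger X\le G$, then $T|\psi_v\rangle=Xv$ is a well-defined contraction on the span of the states. The operators $E_r=T^\dagger|r\rangle\langle r|T$ give answer $r$ on state $k$ with probability $|X_{rk}|^2$. Hence

$$
P_n^{\mathcal D}=\max\Big\{\frac1n\sum_r|X_{rr}|^2:\ X^\dagger X\le G,\ \ X_{rk}=0\text{ for }k-r\notin\mathcal D\Big\}. \tag{3}
$$

This is the rank-one form of the SDP of Ref. [4].

The general lower bound in Eq. (11) of Ref. [4] is obtained from the positivity of certain $2\times2$ minors. That condition is necessary for feasibility but not sufficient, and the bound can fail.

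For example, take $n=4$, $\Delta=0$, and the circulant $G$ with first row $(1,\frac38,0,\frac38)$. The square root measurement is optimal for ME [13]. The matrix $S=\sqrt G$ has $S_{rr}=(\sqrt7+5)/8$ and $S_{r,r\pm1}=(\sqrt7-1)/8$, so the proposed bound equals $(S_{rr}-S_{r,r\pm1})^2=9/16$. However, testing $X^\dagger X\le G$ on the vector $(1,-1,1,-1)$ gives $P_4^0\le1/4$.

Equation (3) supplies a valid replacement that also needs only the ME solution. Let $G$ be invertible, let $X$ be optimal for ME, and let $Y$ consist of its forbidden entries. Put $\eta=\|YG^{-1/2}\|$. Then $\|(X-Y)G^{-1/2}\|\le1+\eta$, so $(X-Y)/(1+\eta)$ is feasible and

$$
P_n^{\mathcal D}\ge P_n^{\rm ME}/(1+\eta)^2 .
$$

For translation invariant overlaps we can go further and compute the optimum.

## III. Matching bounds for the success probability

### A. Stationary sources

Write $\hat p(j)=\int_0^{2\pi}p(\theta)e^{-ij\theta}\,d\theta/2\pi$. For an integrable function $w\ge0$ define

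$$
V_{\mathcal D}(w)=\sup\big\{|\hat p(0)|^2:\ |p|^2\le w\text{ a.e.},\ \ \hat p(j)=0\text{ for }j\notin\mathcal D\big\}. \tag{4}
$$

This quantity is increasing in $w$ and homogeneous of degree one. For any set of states let

$$
g_n(\theta)=\frac1n\Big\|\sum_{k=1}^ne^{ik\theta}|\Psi_k\rangle\Big\|^2 .
$$

We call a source *stationary* if $G_{kl}=\gamma_{k-l}$, where the sequence $\gamma$ does not depend on $n$. By Herglotz's theorem, $\gamma_j=\int e^{ij\theta}d\varrho(\theta)$ for a probability measure $\varrho$. Let $g$ be the density, with respect to $d\theta/2\pi$, of its absolutely continuous part. Then $g_n$ is the Fejér mean of $\varrho$, and $g_n\to g$ almost everywhere [14].

**Theorem 1.** *Every set of pure states satisfies $P_n^{\mathcal D}\le V_{\mathcal D}(g_n)$. For a stationary source and every $n$,*

$$
V_{\mathcal D}(g)\le P_n^{\mathcal D}\le V_{\mathcal D}(g_n),\qquad\text{and}\qquad P_\infty^{\mathcal D}:=\lim_{n\to\infty}P_n^{\mathcal D}=V_{\mathcal D}(g). \tag{5}
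$$

*Proof.* Let $X$ be feasible in (3), with value $P>0$, and set $p_r(\theta)=\sum_kX_{rk}e^{i(k-r)\theta}$. Testing $X^\dagger X\le G$ on $v_k=e^{ik\theta}$ gives $\sum_r|p_r|^2\le ng_n$. By Cauchy–Schwarz, the function

$$
p=\frac1{n\sqrt P}\sum_r\overline{X_{rr}}\,p_r\qquad\text{satisfies}\qquad|p|^2\le g_n,\quad\hat p(0)=\sqrt P. \tag{6}
$$

Its frequencies lie in $\mathcal D$, which proves the upper bound.

For the lower bound, let $p$ be admissible in (4) with $w=g$, and put $X_{rk}=\hat p(k-r)$. With $\tilde v(\theta)=\sum_kv_ke^{-ik\theta}$, the number $(Xv)_r$ is the Fourier coefficient of $p\tilde v$ with index $-r$. Bessel's inequality gives

$$
\|Xv\|^2\le\int|p\tilde v|^2\frac{d\theta}{2\pi}\le\int|\tilde v|^2d\varrho=v^\dagger Gv. \tag{7}
$$

So $X$ is feasible, and its value is $|\hat p(0)|^2$.

For the limit, let $p^{(n)}$ be the function (6) for an optimal $X$. Since $g_n$ has mean one, these functions are bounded in $L^2$. Choose a subsequence along which $P_n^{\mathcal D}$ tends to its upper limit and $p^{(n)}$ converges weakly to some $p$. The frequencies of $p$ lie in $\mathcal D$, and $|\hat p(0)|^2=\limsup P_n^{\mathcal D}$.

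On any measurable set $A$ where $g_n\to g$ uniformly,

$$
\int_A|p|^2\le\liminf\int_A|p^{(n)}|^2\le\int_Ag .
$$

Egorov's theorem then gives $|p|^2\le g$ almost everywhere. Thus $\limsup P_n^{\mathcal D}\le V_{\mathcal D}(g)$. ∎

The scheme constructed in (7) succeeds with the same probability on every hypothesis. The limit is therefore also the optimum for the worst-case hypothesis. For $\mathcal D=\mathbb Z$ the best choice is $p=\sqrt g$, and we recover the ME law $(\int\sqrt g\,d\theta/2\pi)^2$ found for the models of Refs. [5,10].

### B. A closed formula

Suppose now that the overlaps are *completely monotone*, that is,

$$
\gamma_j=\int_{[0,1]}x^{|j|}\,d\nu(x)
$$

for a probability measure $\nu$, with $0^0=1$. This class contains the QCP, QSAD and all power laws $(1+|j|)^{-\alpha}$ with $\alpha>0$. In terms of the Poisson kernel,

$$
g(\theta)=\int_{[0,1)}K_x(\theta)\,d\nu(x),\qquad K_x(\theta)=\frac{1-x^2}{1-2x\cos\theta+x^2}.
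$$

An atom of $\nu$ at $x=1$ only adds a point mass to $\varrho$ at $\theta=0$. Since $K_x(\theta)\le1/\sin^2(\theta/2)$, the function $g$ is continuous on $(0,2\pi)$.

The property we need is that the square root of $g$ has the same form:

$$
\sqrt{g(\theta)}=\int_{[0,1)}K_x(\theta)\,d\mu(x)\qquad(0<\theta<2\pi) \tag{8}
$$

for a finite positive measure $\mu$. This is proved in Appendix A.

**Theorem 2.** *Let $m=\Delta+1$ and $\theta_j=(2j+1)\pi/m$. For completely monotone overlaps,*

$$
\sqrt{P_\infty^\Delta}=\frac1m\sum_{j=0}^{m-1}\sqrt{g(\theta_j)}=\int\frac{1-x^m}{1+x^m}\,d\mu(x). \tag{9}
$$

*Proof.* Every trigonometric polynomial $p$ of degree less than $m$ obeys

$$
\hat p(0)=\frac1m\sum_{j=0}^{m-1}p(\theta_j). \tag{10}
$$

If $|p|^2\le g$ almost everywhere, the inequality holds at the nodes $\theta_j$ by continuity. Hence $|\hat p(0)|$ is at most the middle expression in (9).

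To reach this value, consider

$$
q_x(\theta)=\frac{1-x^2}{(1+x^m)^2}\Big|\sum_{l=0}^{m-1}x^le^{il\theta}\Big|^2=K_x(\theta)\,\frac{|1-x^me^{im\theta}|^2}{(1+x^m)^2}. \tag{11}
$$

The first form shows that $q_x$ is a non-negative trigonometric polynomial of degree at most $\Delta$, with $\hat q_x(0)=(1-x^m)/(1+x^m)$. The second shows that $q_x\le K_x$, with equality at the nodes, where $e^{im\theta_j}=-1$.

By (8), the polynomial $p=\int q_x\,d\mu(x)$ satisfies $0\le p\le\sqrt g$, with $p(\theta_j)=\sqrt{g(\theta_j)}$. It is admissible, and by (10) it attains the bound. Theorem 1 completes the proof. ∎

The optimal scheme answers $r$ on hypothesis $k$ with probability $\hat p(k-r)^2$, where

$$
\hat p(j)=\int\frac{x^{|j|}-x^{2m-|j|}}{(1+x^m)^2}\,d\mu(x),\qquad|j|\le\Delta .
$$

The ingredients of this proof are standard in one-sided approximation: optimality through quadrature [15], extremal minorants of the Poisson kernel [16], and integration of extremal functions over a parameter [17]. CAD also requires $p\ge-\sqrt g$, which holds here because $q_x\ge0$. For $\Delta=0$ the single node $\theta_0=\pi$ gives the alternating dual vector of Ref. [6].

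One may instead count every certified answer as satisfactory and maximize the probability $Q_n^\Delta$ of a conclusive outcome. The same tools give

$$
\lim_{n\to\infty}Q_n^\Delta=\int\frac{1-x^{2\Delta+1}}{1+x^{2\Delta+1}}\,d\nu(x). \tag{12}
$$

To prove this, use (10) and (11) with $m=2\Delta+1$. For any $\Delta$-scheme and $v_k=e^{ik\theta}$, the function $\frac1n\sum_r\langle\psi_v|E_r|\psi_v\rangle$ is a trigonometric polynomial of degree at most $2\Delta$. It lies below $g_n$, and its mean is the conclusive probability. So $Q_n^\Delta\le\frac1m\sum_jg_n(\theta_j)$. By Fejér's theorem this tends to $\frac1m\sum_jg(\theta_j)$, which is the right side of (12).

Conversely, the Fejér–Riesz theorem gives $\int_{[0,1)} q_x\,d\nu=|p|^2\le g$, where $p$ has frequencies in $[-\Delta,\Delta]$. Inequality (7) remains true if $r$ runs over all integers. Reporting outcomes $r<1$ as $1$ and $r>n$ as $n$ gives a $\Delta$-scheme. Its conclusive probability is $\sum_j|\hat p(j)|^2$, which equals (12).

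## IV. Applications

### A. The quantum change point

The hypotheses are $|\Psi_k\rangle=|0\rangle^{\otimes(k-1)}|\phi\rangle^{\otimes(n-k+1)}$, where $|\phi\rangle=c|0\rangle+s|1\rangle$, $0<c<1$ and $s=\sqrt{1-c^2}$. Then $\gamma_j=c^{|j|}$ and $g=K_c$, so Theorem 2 gives Eq. (1).

For finite $n$, summing the geometric series with $z=ce^{i\theta}$ gives

$$
g_n=g-\frac2n\,{\rm Re}\,\frac{z(1-z^n)}{(1-z)^2}\le(1+\epsilon_n)\,g,\qquad\epsilon_n=\frac{2c(1+c^n)}{n(1-c^2)} .
$$

Here we used $|1-z|^{-2}=g/(1-c^2)$. Inserting this into (5) proves our main result.

**Theorem 3.** *For the QCP, for all $n$ and $\Delta$, and with $P_\infty^\Delta$ given by Eq. (1),*

$$
P_\infty^\Delta\le P_n^\Delta\le(1+\epsilon_n)P_\infty^\Delta. \tag{13}
$$

*The same inequalities hold for every $\mathcal D$, with $P_\infty^{\mathcal D}=V_{\mathcal D}(K_c)$.*

The first three values are

$$
P_\infty^0=\frac{1-c}{1+c},\qquad P_\infty^1=\frac{1-c^2}{1+c^2},\qquad P_\infty^2=\frac{1-c^2}{9}\Big[\frac1{1+c}+\frac2{\sqrt{1-c+c^2}}\Big]^2 .
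$$

The first is the known UD limit [6]. For $n=25$ and $c=0.6$, Eq. (13) gives $0.25\le P^0_{25}\le0.269$ and $0.470\le P^1_{25}\le0.506$. This agrees with the SDP values $0.27$ and $0.50$ reported in Ref. [4]. The estimate $(1-c^{\Delta+1})^2P^{\rm ME}$ in Eq. (21) of that paper gives about $0.13$ and $0.33$.

By (12), the largest possible conclusive probability tends to $(1-c^{2\Delta+1})/(1+c^{2\Delta+1})$.

We can also determine how fast ME is approached. Let $\lambda_l=4^{-l}\binom{2l}{l}$, so that $(1-y)^{-1/2}=\sum_l\lambda_ly^l$, and define

$$
\Lambda_d=\sum_{l=0}^d\lambda_l^2c^{2l}.
$$

The moments $\mu_j=\int x^jd\mu$ are the Fourier coefficients of $\sqrt g=s(1-z)^{-1/2}(1-\bar z)^{-1/2}$. Therefore

$$
\mu_j=s\,c^j\sum_{l\ge0}\lambda_l\lambda_{l+j}c^{2l}.
$$

In particular $P_\infty^{\rm ME}=\mu_0^2=(1-c^2)\Lambda_\infty^2$. This is the formula of Ref. [5], since $\frac\pi2\Lambda_\infty$ is the complete elliptic integral of the first kind with modulus $c$.

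The ratios $\lambda_{l+j}/\lambda_j$ are at most one and tend to one as $j\to\infty$. Also $s\sum_l\lambda_lc^{2l}=1$. Dominated convergence then gives $\mu_j\sim\lambda_jc^j\sim c^j/\sqrt{\pi j}$, and this decay forces $\mu$ to be supported in $[0,c]$. From (9),

$$
\frac{2\mu_m}{1+c^m}\le\sqrt{P_\infty^{\rm ME}}-\sqrt{P_\infty^\Delta}\le2\mu_m ,
$$

and so

$$
P_\infty^{\rm ME}-P_\infty^\Delta\sim4\sqrt{P_\infty^{\rm ME}}\;\frac{c^{\Delta+1}}{\sqrt{\pi\Delta}}\qquad(\Delta\to\infty). \tag{14}
$$

The estimate of Ref. [4] thus has the correct exponential rate, but it overstates the loss by a factor of order $\sqrt\Delta$.

### B. One-sided errors and online detectors

Take $\mathcal D=\{j\le d\}$ with $d\ge0$. The answer may now be arbitrarily late, but it may precede the true change by at most $d$ sites. The opposite convention has the same optimum, because $G$ is invariant under reversal of the chain.

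This problem is closely related to online detection. We say that a detector has *delay $d$* if it must announce the answer $r$ before particle $r+d+1$ arrives. For $r+d<n$, its operator $E_r$ then acts only on the first $r+d$ particles. We place no restriction on its memory or on its errors.

**Theorem 4.** *For the QCP:*

*(a) For $\mathcal D=\{j\le d\}$, we have $P_\infty^{\mathcal D}=(1-c^2)\Lambda_d^2$.*

*(b) The best success probability of detectors with delay $d$ tends to $(1-c^2)\Lambda_d^2$ as $n\to\infty$. For every $n$, this value is reached with a quantum memory of dimension $d+1$.*

*(c) For every $n$, the value $P_\infty^\Delta$ is reached by a $\Delta$-scheme with delay $\Delta$ and a quantum memory of dimension $2\Delta+2$.*

*Proof of (a).* Put $y=e^{-i\theta}$ and $h(y)=s/(1-cy)$, so that $|h|^2=g$. The admissible functions in (4) are exactly

$$
p=y^{-d}h(y)f(y), \tag{15}
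$$

where $f$ is analytic in the unit disc and $|f|\le1$. We must maximize the coefficient of $y^d$ in $hf$. This is a coefficient problem of Landau and Szász [18,19], and we use their argument.

The polynomial $R(y)=\sum_{l\le d}\lambda_lc^ly^l$ satisfies $sR^2=h+O(y^{d+1})$. Hence

$$
|\hat p(0)|=s\Big|\int fR^2y^{-d}\frac{d\theta}{2\pi}\Big|\le s\int|R|^2\frac{d\theta}{2\pi}=s\Lambda_d .
$$

The coefficients of $R$ are positive and strictly decreasing. By the Eneström–Kakeya theorem, $R$ has no zero in the closed disc. So $f(y)=y^dR(1/y)/R(y)$ is analytic there and has modulus one on the circle. This choice gives equality.

*Upper bound in (b).* Take a detector with delay $d$ and success probability $P>0$, and form its amplitudes (2). Let $t=r+d<n$. For $k>t$, the first $t$ particles of $|\Psi_k\rangle$ are in the state $|0\rangle$. Hence $X_{rk}=\eta_rc^{k-t-1}$, where $\eta_r=X_{r,t+1}$, and

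$$
|\eta_r|^2\le\langle\Psi_{t+1}|E_r|\Psi_{t+1}\rangle=\langle\Psi_n|E_r|\Psi_n\rangle .
$$

It follows that $\sum_r|\eta_r|^2\le1$. The part of the function (6) with frequencies above $d$ therefore has modulus at most

$$
\frac1{n\sqrt P}\sum_r\frac{|X_{rr}||\eta_r|}{1-c}\le\frac1{(1-c)\sqrt n}.
$$

Deleting this part does not change $\hat p(0)=\sqrt P$. Since $g\ge(1-c)/(1+c)$ and $g_n\le(1+\epsilon_n)g$, what remains is bounded by $[1+O(n^{-1/2})]\sqrt g$. Part (a) now gives $P\le[1+O(n^{-1/2})](1-c^2)\Lambda_d^2$.

*Construction for (b) and (c).* Suppose that $f=\sum_lf_ly^l$ in (15) is a ratio of polynomials of degree at most $N$, with no zero of the denominator in the closed disc. Appendix B provides a Hilbert space $\mathcal M$ of dimension at most $N$ and a contraction on $\mathcal M\oplus\mathbb C$,

$$
(\xi,u)\mapsto(A\xi+uB,\ C\xi+f_0u),\qquad f_l=CA^{l-1}B\quad(l\ge1). \tag{16}
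$$

Take the memory space $\mathbb C|\Omega\rangle\oplus\mathcal M$, initially in the state $|\Omega\rangle$. Any state of the memory and the incoming particle has the orthogonal decomposition

$$
a|\Omega\rangle|0\rangle+u|\Omega\rangle|1\rangle+|\xi\rangle|\phi\rangle+|\xi'\rangle|\phi^\perp\rangle .
$$

Define two Kraus operators on it:

- *Continue* leaves the memory in the state $a|\Omega\rangle+A\xi+uB$.
- *Stop* has amplitude $C\xi+f_0u$.

Because (16) is a contraction, an inconclusive outcome completes these to a measurement. A stop at step $t$ is reported as $r=t-d$, or as inconclusive if $r<1$. After particle $n$, the detector feeds itself $d$ copies of $|\phi\rangle$. These continue the string correctly under every hypothesis.

Under hypothesis $k$, the detector continues with certainty for $t<k$. Just before step $t\ge k$, its unnormalized memory state is $c^{t-k}|\Omega\rangle+\xi_t$, with $\xi_k=0$. The input to (16) at that step is $u=sc^{t-k}$, which is the coefficient of $y^{t-k}$ in $h$.

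By (16), the stop amplitude is then the coefficient of $y^{t-k}$ in $hf$. By (15), this equals $\hat p(k-r)$. The detector therefore answers $r$ with probability $|\hat p(k-r)|^2$.

For (b), use the function $f$ from part (a), which has $N=d$. For (c), take $d=\Delta$ and the polynomial $p$ of Theorem 2. Then $f=(1-cy)y^\Delta p/s$ is a polynomial of degree at most $2\Delta+1$. ∎

With no delay the optimum is $1-c^2$, obtained by measuring each particle in the basis $\{|0\rangle,|1\rangle\}$. One step of delay and one qubit of memory raise it to $(1-c^2)(1+c^2/4)^2$. Each further step adds one term of the elliptic series, and

$$
0\le P_\infty^{\rm ME}-(1-c^2)\Lambda_d^2\le2\Lambda_\infty\lambda_{d+1}^2\,c^{2(d+1)} .
$$

The exponent is twice that of the two-sided law (14). Since $b$ qubits allow $d+1=2^b$, the gap to the collective optimum closes doubly exponentially in the number of memory qubits.

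For $\Delta=0$, part (c) reaches the UD limit at every overlap with one qubit of memory. The memoryless protocol of Ref. [7] does so for $c\lesssim0.61$.

### C. State anomaly detection

Here $|\Psi_k\rangle=|0\rangle^{\otimes(k-1)}|\phi\rangle|0\rangle^{\otimes(n-k)}$, and all off-diagonal entries of $G$ equal $c^2$. For $\kappa$ such states the ME optimum is [8,13]

$$
P_\kappa^{\rm ME}=\kappa^{-2}\Big[\sqrt{1+(\kappa-1)c^2}+(\kappa-1)\sqrt{1-c^2}\Big]^2 .
$$

In this case no limit is needed.

**Theorem 5.** *Let $0\le\Delta\le n-1$ and $\kappa=\max(0,2\Delta+2-n)$. Then*

$$
P_n^\Delta=\frac{n-\kappa}{n}(1-c^2)+\frac\kappa nP_\kappa^{\rm ME}, \tag{17}
$$

*where the last term is absent for $\kappa=0$.*

*Proof.* If $|i-j|>\Delta$, then $X_{ij}=X_{ji}=0$. Testing $X^\dagger X\le G$ on $|i\rangle-|j\rangle$ gives

$$
|X_{ii}|^2+|X_{jj}|^2\le2(1-c^2). \tag{18}
$$

If $\kappa=0$, the permutation $i\mapsto i+\lfloor n/2\rfloor\pmod n$ moves every site by more than $\Delta$. Summing (18) over $i$ gives $P_n^\Delta\le1-c^2$.

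If $\kappa>0$, the pairs $(i,i+\Delta+1)$ with $1\le i\le n-\Delta-1$ are disjoint. They cover all sites except the $\kappa$ central ones, $n-\Delta,\dots,\Delta+1$. By (18), the paired sites contribute at most $(n-\kappa)(1-c^2)$ to $\sum_r|X_{rr}|^2$. The central sites contribute at most $\kappa P_\kappa^{\rm ME}$, since their answers discriminate among $\kappa$ states with overlaps $c^2$.

To attain the bound, measure each non-central particle in the basis $\{|0\rangle,|1\rangle\}$. If one gives the outcome $1$, report its position, which is certainly correct. Otherwise, apply the ME measurement to the central particles and report its result, or give no answer if $\kappa=0$. Every central site is within $\Delta$ of all sites, so this is a $\Delta$-scheme. Its success probability is (17). ∎

Equation (17) confirms the plateau for $\Delta<\lfloor n/2\rfloor$ noted in Ref. [4]. Beyond the plateau, Eq. (30) of that paper gives a lower bound with $P_n^{\rm ME}$ in place of $P_\kappa^{\rm ME}$, and with $\kappa-2$ in place of $\kappa$ for even $n$. Since $P_\kappa^{\rm ME}$ is strictly decreasing in $\kappa$, the exact value is strictly larger whenever $0<\kappa<n$.

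## V. Conclusions

For stationary sources of pure states, certified discrimination in a long chain is equivalent to the extremal problem (4), whatever errors are tolerated. We have solved this problem for symmetric tolerances and completely monotone overlaps, and for one-sided tolerances in the change point problem.

For the QCP this replaces numerical programs and estimates by the exact law (1), with a finite-size error that is uniform in $\Delta$. The optimal limiting values are reached by online detectors whose memory does not grow with the chain. For QSAD we have the optimum at every length.

We have not obtained the exact QCP optimum at finite $n$ for $\Delta\ge1$, only the enclosure (13). Finite asymmetric windows are covered by Theorem 1, but we have no closed formula for them. Mixed states are outside the present analysis.

## Appendix A: The square root of the spectral density

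We prove Eq. (8). A Stieltjes function is a function of the form

$$
\Phi(u)=a+\int_{[0,\infty)}\frac{d\rho(t)}{u+t},\qquad a\ge0,\quad\rho\ge0,\quad\int\frac{d\rho(t)}{1+t}<\infty .
$$

We use the following characterization [20]. A positive non-increasing function on $(0,\infty)$ is a Stieltjes function if and only if it extends analytically to $\mathbb C\setminus(-\infty,0]$ with ${\rm Im}\,u\cdot{\rm Im}\,\Phi(u)\le0$.

With $u=1-\cos\theta$ we have

$$
K_x=\frac{1-x^2}{(1-x)^2+2xu}.
$$

So $K_0=1$, and for $0<x<1$ the kernel $K_x$ is a positive multiple of $1/(u+t)$ with $t=(1-x)^2/2x$. The map $x\mapsto t$ is a bijection from $(0,1)$ onto $(0,\infty)$. Positive mixtures of Poisson kernels are therefore exactly the Stieltjes functions of $u$ with no atom at $t=0$.

Write $g=\Phi(u)$. The case $\Phi=0$ is trivial. Otherwise $\Phi$ is either a positive constant or has nonzero imaginary part off the real axis. In both cases it avoids $(-\infty,0]$ on the cut plane. Its principal square root is then analytic, and the imaginary part keeps its sign. Hence $\sqrt\Phi$ is a Stieltjes function.

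An atom at $t=0$ would contribute a positive multiple of $1/(1-\cos\theta)$ to $\sqrt g$. This is impossible, because $\sqrt g$ is integrable. Thus (8) holds, and the mass of $\mu$ is $\int\sqrt g\,d\theta/2\pi\le1$.

## Appendix B: A contraction that realizes $f$

The existence of (16) is the bounded-real lemma of filter theory [21]. We include a short proof.

Let $f=a/b$, where $a$ and $b$ are polynomials of degree at most $N$, $b$ has no zero in the closed disc, and $|f|\le1$ on the circle. By the Fejér–Riesz theorem there is a polynomial $\tilde a$ of degree at most $N$ with $|a|^2+|\tilde a|^2=|b|^2$ on the circle. Let $F=(F_0,F_1,\dots)\in\ell^2(\mathbb C^2)$ be the sequence of Taylor coefficients of $(a/b,\tilde a/b)$. Let $\sigma$ be the backward shift, and put

$$
\mathcal M={\rm span}\{\sigma^lF:\ l\ge1\}.
$$

For $l>N$ we have $\sum_{i=0}^Nb_i\sigma^{l-i}F=0$, and $b_0\ne0$. Hence $\dim\mathcal M\le N$.

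The vector $(a/b,\tilde a/b)$ has unit length on the circle. So $\|F\|=1$ and $\langle F,\sigma^lF\rangle=0$ for $l\ge1$. For $\xi\in\mathcal M$, $u\in\mathbb C$ and $\zeta=\xi+uF$, it follows that

$$
\|\xi\|^2+|u|^2=\|\zeta\|^2=\|\sigma\zeta\|^2+\|\zeta_0\|^2 .
$$

Take $A=\sigma|_{\mathcal M}$ and $B=\sigma F$, and let $C\xi$ be the first component of $\xi_0$. Discarding the second component of $\zeta_0$ shows that (16) is a contraction. Finally, $CA^{l-1}B$ is the first component of $F_l$, which is $f_l$.

## References

[1] C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, 1976).

[2] A. Chefles, Phys. Lett. A **239**, 339 (1998).

[3] E. Bagan, R. Muñoz-Tapia, G. A. Olivares-Rentería and J. A. Bergou, Phys. Rev. A **86**, 040303 (2012).

[4] E. Martínez Vargas and R. Muñoz-Tapia, *Certified answers for ordered quantum discrimination problems*, arXiv:1908.04093. Equation numbers refer to the arXiv text.

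[5] G. Sentís, E. Bagan, J. Calsamiglia, G. Chiribella and R. Muñoz-Tapia, Phys. Rev. Lett. **117**, 150502 (2016).

[6] G. Sentís, J. Calsamiglia and R. Muñoz-Tapia, Phys. Rev. Lett. **119**, 140506 (2017).

[7] G. Sentís, E. Martínez-Vargas and R. Muñoz-Tapia, Phys. Rev. A **98**, 052305 (2018).

[8] M. Skotiniotis, R. Hotz, J. Calsamiglia and R. Muñoz-Tapia, *Identification of malfunctioning quantum devices*, arXiv:1808.02729.

[9] A. Mohan, J. Sikora and S. Upadhyay, *A hybrid quantum-classical algorithm for Bayes-optimal quantum state discrimination using the source code*, arXiv:2312.04023.

[10] X. Chen and X. Ma, *Quantum change interval: exact asymptotics for minimum error localization*, arXiv:2608.24543.

[11] N. Johnston, B. Lovitz, V. Russo and J. Sikora, *Sharp bounds for perfect quantum state classification beyond antidistinguishability*, arXiv:2609.17411.

[12] M. Fanizza, C. Hirche and J. Calsamiglia, *Ultimate limits for quickest quantum change-point detection*, arXiv:2208.03265.

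[13] N. Dalla Pozza and G. Pierobon, Phys. Rev. A **91**, 042334 (2015).

[14] A. Zygmund, *Trigonometric Series*, Vol. I (Cambridge University Press, 1959), Chap. III.

[15] R. Bojanic and R. DeVore, Enseign. Math. **12**, 139 (1966).

[16] A. G. Babenko and T. Z. Naum, Trudy Inst. Mat. Mekh. UrO RAN **22**, no. 4, 53 (2016).

[17] E. Carneiro and J. D. Vaaler, Trans. Amer. Math. Soc. **362**, 5803 (2010).

[18] E. Landau, Arch. Math. Phys. **21**, 42 (1913).

[19] O. Szász, Math. Z. **1**, 163 (1918).

[20] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. (De Gruyter, 2012), Chap. 7.

[21] P. P. Vaidyanathan, IEEE Trans. Circuits Syst. **32**, 918 (1985).
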